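# Rough Volterra Equations from a Single A Priori Estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bruned and Katsetsiadis on global existence and uniqueness for singular Volterra equations driven by a branched Volterra rough path. It covers every positive Hölder exponent and asks for the same regularity of the vector fields. The proof rests on one a priori estimate for the Euler scheme, which needs one derivative less than the theorem provides. Applied to the difference quotient of two approximate solutions, this estimate gives both convergence of the scheme and uniqueness.

**Contents**

1. Introduction
2. The convolution product
3. Rough Volterra Equations

## 1 Introduction

Volterra equations describe systems whose present state depends on their whole history. We consider
$$
y(t)=y_0+\sum_{i=0}^d\int_0^t k(t,r)\,f_i(y(r))\,dq^i_r,\qquad y_0\in\mathbb R^e, \tag{1.1}
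$$
where $q$ is $\alpha$-Hölder, $q^0_r=r$, and $k(t,r)$ may blow up like $(t-r)^{-\gamma}$. The expected regularity of the solution is $\rho=\alpha-\gamma>0$. Small values of $\rho$ are of practical interest, notably in rough volatility [GJR18].

For Brownian noise, stochastic calculus applies [Zha10]. Pathwise treatments go back to the rough paths of Lyons [Lyo98] and to the controlled and branched rough paths of Gubinelli [Gub04, Gub10]. Deya and Tindel [DT09] adapted these tools to regular kernels. Singular kernels were later treated by paracontrolled calculus [PT18] and by regularity structures [BFGMS17].

Harang and Tindel [HT21] separated the two roles of $t$ in (1.1) and studied
$$
y_t(\tau)=y_0+\sum_{i=0}^d\int_0^t k(\tau,r)\,f_i(y_r(r))\,dq^i_r,\qquad 0\le t\le\tau\le T. \tag{1.2}
$$
They introduced Volterra rough paths and their convolution product, and solved (1.2) for $\rho>1/3$. With Wang they reached $\rho>1/4$ [HTW21] and constructed Gaussian examples [HTW22]. Bruned and Katsetsiadis [BK21] then treated all $\rho>0$, for vector fields in $C_b^{p+1}$ with $p=\lfloor1/\rho\rfloor$. The iterated integrals involved have since been studied as signatures [HHPT26, AFT26].

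To our knowledge, [BK21] contains the only proof at all orders in this framework. It uses a Hopf algebra of trees, a sewing lemma with two singularities, and integration and composition theorems for controlled paths. It then compares the compositions of two controlled paths, runs a contraction at a lower exponent, and patches local solutions together.

In this work we prove the same theorem by a shorter route, based on three observations.

* The singularity of the kernel can be placed in norms that decrease when the time interval grows. The ordinary sewing lemma then suffices.
* With planar trees, the algebra needed for the equation is Taylor's formula together with $\binom{m+j}{j}/(m+j)!=1/(m!\,j!)$. This gives a global a priori estimate for vector fields in $C^p_b$.
* If $f\in C_b^{p+1}$, a solution and the rescaled difference of two solutions solve a system with $C^p_b$ vector fields. The a priori estimate is therefore also a stability estimate, and no separate estimate on differences of controlled paths is needed.

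The induction along a grid and the passage from discrete to continuous solutions are due to Davie [Dav07]. See [Bai12, BL20] for abstract versions of this approach, and [ABZ26] for a priori bounds for branched equations without a kernel. Our Taylor expansion is a form of Butcher's composition rule [But72]. Passing to a difference quotient is a classical device for ordinary differential equations, and doubling the unknown is used for rough equations in [DGHT16]. The formula defining the convolution product is that of [HT21, BK21], and we prove its convergence by sewing, as they do. No result of these papers is assumed.

The paper is organised as follows. Section 2 introduces the norms and constructs the convolution product (Theorem 2.3). Section 3 defines controlled paths and solutions, and proves the a priori estimate (Proposition 3.7) and the main result (Theorem 3.9). Remark 3.3 matches our definitions with those of [BK21]. It also records one necessary correction: the remainders of a controlled path must be measured with the exponents used in the proofs of [BK21], since existence fails with those printed in its definition.

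## 2 The convolution product

Fix $T>0$ and $0<\gamma<\alpha<1$, and put $\rho=\alpha-\gamma$. Inequalities involving derivatives are understood almost everywhere. Constants hidden in $\lesssim$ never depend on the time variables.

Let $\mathcal A[s,t]$ be the space of continuous functions on $[s,t]$ that are locally Lipschitz on $(s,t]$ and satisfy
$$
|g(r)|+(r-s)|g'(r)|\le C .
$$
The least such $C$ is denoted by $|g|_{[s,t]}$. With this norm, $\mathcal A[s,t]$ is a Banach algebra. For $s<t$ and $g\in\mathcal A[t,T]$, let $\|g\|_{ts}$ be the least $C$ such that
$$
|g(\tau)|+(\tau-t)|g'(\tau)|\le C\,w_{ts}(\tau),\qquad w_{ts}(\tau)=\Big(\frac{t-s}{\tau-s}\Big)^{\gamma}.
$$
This is an equivalent norm on $\mathcal A[t,T]$. If $s\le u<v\le t\le t'$, then $w_{vu}\le w_{ts}\le1$ on $[t,T]$. Hence, with restrictions of functions left implicit,
$$
|g|_{[u,v]}\le|g|_{[s,t]},\qquad |g|_{[t,t']}\le\|g\|_{ts}\le\|g\|_{vu}. \tag{2.1}
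$$
We use (2.1) freely. We also need the ordinary sewing lemma [Gub04], whose proof by Young's argument we recall.

**Lemma 2.1.** *Let $\varphi$ be continuous and increasing on $[s,t]$, and let $\beta>1$. Suppose that elements $\Xi_{vu}$ of a Banach space satisfy*
$$
\|\Xi_{vu}-\Xi_{vr}-\Xi_{ru}\|\le(\varphi(v)-\varphi(u))^\beta,\qquad s\le u<r<v\le t .
$$
*Then the sums $\sum_{[u,v]\in\mathcal P}\Xi_{vu}$ over partitions $\mathcal P$ of $[s,t]$ converge as $|\mathcal P|\to0$. The limit is within $C_\beta(\varphi(t)-\varphi(s))^\beta$ of $\Xi_{ts}$.*

*Proof.* A partition with $n$ interior points has one whose removal changes the sum by at most $(2(\varphi(t)-\varphi(s))/n)^\beta$. Removing the points one by one gives the stated bound for every Riemann sum. Applying this bound on each interval of $\mathcal P$ shows that a refinement changes the sum by $O\big(\max_{\mathcal P}(\varphi(v)-\varphi(u))^{\beta-1}\big)$. So the sums are Cauchy. ∎

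A *tree* is a planar rooted tree whose nodes are decorated by $\{0,\dots,d\}$. We write $|h|$ for its number of nodes and $h_\nu$ for the subtree formed by a node $\nu$ and its descendants. The tree $[h_1\cdots h_m]_i$ has a root decorated by $i$ and branches $h_1,\dots,h_m$; for $m=0$ it is written $\bullet_i$. A *trunk* $A\subseteq h$ is a subtree containing the root.

A *product* on $[s,t]$ is a function
$$
g\big((r_\nu)_{\nu\in h}\big)=\prod_{\nu\in h}g_\nu(r_\nu),\qquad g_\nu\in\mathcal A[s,t].
$$
We write $g=\bigotimes_\nu g_\nu$, $|g|_{[s,t]}=\prod_\nu|g_\nu|_{[s,t]}$ and $g(u)=g(u,\dots,u)$. A *test function* is a finite sum of products. The operations below are multilinear in the $g_\nu$, so they extend to test functions, and coordinatewise to vector-valued ones.

For smooth $q$, the object we want is the iterated Volterra integral with $g$ inserted. For $h=[h_1\cdots h_m]_i$ it is
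$$
(\mathbf z^h_{ts}\star g)(\tau)=\int_s^tk(\tau,r)\,g_{\rm root}(r)\prod_{l=1}^m(\mathbf z^{h_l}_{rs}\star g)(r)\,dq^i_r .
$$
Here and below, a subtree acts only on the factors $g_\nu$ attached to its own nodes. Splitting such integrals at a time $u$ leads to the notation
$$
P^A_{us}g=\bigotimes_{\nu\in A}\Big(g_\nu\prod_{\substack{\mu\text{ child of }\nu\\ \mu\notin A}}\mathbf z^{h_\mu}_{us}\star g\Big),
\qquad
X^h_{tus}(g)=\sum_{A\subsetneq h}\mathbf z^A_{tu}\star P^A_{us}g , \tag{2.2}
$$
where $A$ runs over trunks. Note that $P^h_{us}g=g$, and that $X^h$ involves only trees smaller than $h$.

**Definition 2.2.** A *Volterra rough path* of order $n$ is a family $\mathbf z^h_{ts}\in\mathcal A[t,T]$, indexed by $|h|\le n$ and $0\le s\le t\le T$, such that $\mathbf z^h_{ss}=0$ and, for $s\le u\le t$,
$$
\|\mathbf z^h_{ts}\|_{ts}\le M(t-s)^{|h|\rho},\qquad
\mathbf z^h_{ts}-\mathbf z^h_{tu}-\mathbf z^h_{us}=X^h_{tus}(1). \tag{2.3}
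$$
Its *convolution product* with a test function $g$ on $[s,t]$ is
$$
\mathbf z^h_{ts}\star g=\lim_{|\mathcal P|\to0}\sum_{[u,v]\in\mathcal P}\big(\mathbf z^h_{vu}\,g(u)+X^h_{vus}(g)\big), \tag{2.4}
$$
where $\mathcal P$ runs over partitions of $[s,t]$. The path *lies above* $(k,q)$ if $\mathbf z^{\bullet_i}_{ts}(\tau)=\int_s^tk(\tau,r)\,dq^i_r$.

The definition is recursive in $|h|$ and is justified by the next theorem. The kernel and the noise enter the rest of the paper only through (2.3).

**Theorem 2.3.** *The limit (2.4) exists in $\mathcal A[t,T]$, and $\mathbf z^h_{ts}\star1=\mathbf z^h_{ts}$. For products $g$, trunks $A\subseteq h$ and $s\le u\le t$,*
$$
\|\mathbf z^h_{ts}\star g\|_{ts}\lesssim(t-s)^{|h|\rho}\,|g|_{[s,t]}, \tag{2.5}
$$
$$
\mathbf z^h_{ts}\star g-\mathbf z^h_{us}\star g=\sum_{A\subseteq h}\mathbf z^A_{tu}\star P^A_{us}g, \tag{2.6}
$$
$$
\|\mathbf z^A_{tu}\star P^A_{us}g\|_{tu}\lesssim(t-u)^{|A|\rho}(u-s)^{(|h|-|A|)\rho}\,|g|_{[s,t]}. \tag{2.7}
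$$
*The constants depend only on $\rho$, $|h|$ and $M$.*

*Proof.* We use induction on $|h|$ and write $X=X^h$. For one node, $X=0$. Bound (2.7) follows from (2.1) and from (2.5) for $A$ and for the branches outside $A$. So we may already use it for $A\ne h$.

*Step 1.* We show that, for $s\le u\le r\le v$,
$$
X_{vrs}(g)-X_{vru}(g)=X_{vus}(g)-X_{rus}(g). \tag{2.8}
$$
Let $B\subsetneq h$ be a trunk. Apply (2.6) to each branch outside $B$ and multiply out. This gives
$$
P^B_{rs}g=\sum_{B\subseteq A\subseteq h}P^B_{ru}P^A_{us}g .
$$
The left side of (2.8) is therefore
$$
\sum_{B\subseteq A\subsetneq h}\mathbf z^B_{vr}\star P^B_{ru}P^A_{us}g .
$$
By (2.6) for the trees $A\subsetneq h$, this is the right side.

*Step 2.* Let $\Xi_{vu}$ be the summand in (2.4). By (2.3) and (2.8),
$$
\Xi_{vu}-\Xi_{vr}-\Xi_{ru}=\mathbf z^h_{vr}\,\big(g(u)-g(r)\big)+X_{vru}\big(g(u)-g\big).
$$
Normalise so that $|g_\nu|_{[s,t]}\le1$. Then
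$$
|g_\nu-g_\nu(u)|_{[u,v]}\le4\,\frac{v-u}{v-s}.
$$
This is clear if $v-u\ge(v-s)/2$. Otherwise it follows from $|g_\nu'|\le2/(v-s)$ on $[u,v]$.

Write $g(u)-g$ as a telescoping sum of $|h|$ products, each containing one such difference. Put $\beta=1+|h|\rho$. By (2.3) and (2.7),
$$
\|\Xi_{vu}-\Xi_{vr}-\Xi_{ru}\|_{ts}\lesssim\frac{(v-u)^\beta}{v-s}\le\Big(\int_u^v(x-s)^{-1/\beta}\,dx\Big)^\beta .
$$
Lemma 2.1 gives convergence, with a limit within $C(t-s)^{\beta-1}$ of $\Xi_{ts}=\mathbf z^h_{ts}g(s)$. This proves (2.5). For $g=1$ we have $\Xi_{vu}=\mathbf z^h_{vs}-\mathbf z^h_{us}$, so the sum telescopes to $\mathbf z^h_{ts}$.

*Step 3.* Compute $\mathbf z^h_{ts}\star g$ along partitions containing $u$. The intervals in $[s,u]$ give $\mathbf z^h_{us}\star g$. On an interval $[r,v]\subset[u,t]$, the summands defining $\mathbf z^h_{ts}\star g$ and $\mathbf z^h_{tu}\star g$ differ by the left side of (2.8). The right side of (2.8) telescopes to $X_{tus}(g)$, which proves (2.6). ∎

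## 3 Rough Volterra Equations

From now on $\mathbf z$ is a Volterra rough path of order $p=\lfloor1/\rho\rfloor$, and
$$
\theta=(p+1)\rho>1\ge p\rho .
$$
We write $f=(f_0,\dots,f_d)$, and $C^n_b$ for the functions with bounded continuous derivatives of orders $0,\dots,n$.

We say that a family $G_{ts}$ of functions of $r_1,\dots,r_j\in[t,T]$ is *of order $n$* if it belongs to $\mathcal A[t,T]$ in each variable and
$$
|G_{ts}|+\sum_{l=1}^j(r_l-t)^{1-\rho}(r_l-s)^\rho\,|\partial_lG_{ts}|\lesssim(t-s)^{n\rho}\,w_{ts}\big(\min_lr_l\big). \tag{3.1}
$$
In one variable this implies $\|G_{ts}\|_{ts}\lesssim(t-s)^{n\rho}$.

**Definition 3.1.** A *controlled Volterra path* consists of $\mathbb R^e$-valued functions $y_t\in\mathcal A[t,T]$ and test functions $y^h_t$ on $[t,T]$, for $|h|\le p-1$, all constant at $t=0$. The increments $y_t-y_s$ and $y^h_t-y^h_s$ are required to be of order $1$, and the remainders
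$$
y_t-y_s-\sum_{|h|\le p-1}\mathbf z^h_{ts}\star y^h_s,
\qquad
y^A_t-\sum_{h\supseteq A,\ |h|\le p-1}P^A_{ts}y^h_s
$$
of orders $p$ and $p-|A|$ respectively. The last sum runs over all trees $h$ together with a choice of trunk equal to $A$. The space of controlled paths is denoted by $\hat{\mathcal D}^{(\alpha,\gamma)}_{\mathbf z}$.

By Taylor's formula, the coefficients of $f_i(y)$ are $\frac1{m!}D^mf_i(y)[y^{h_1},\dots,y^{h_m}]$. Integration against $q^i$ attaches this coefficient to the tree $[h_1\cdots h_m]_i$. As an identity between controlled paths, (1.2) therefore forces $y^h_t=F^h(y_t)$, where
$$
F^{[h_1\cdots h_m]_i}(a)=\frac1{m!}D^mf_i\big(a(r_{\rm root})\big)\big[F^{h_1}(a),\dots,F^{h_m}(a)\big].
$$
For $a\in\mathcal A[s,T]$, each $F^h(a)$ is a test function. The Riemann sums of the $i$-th rough integral are then built from
$$
E^i_{ts}(a)=\sum_{\substack{|h|\le p\\ \text{root decorated by }i}}\mathbf z^h_{ts}\star F^h(a).
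$$
We put $E_{ts}=\sum_iE^i_{ts}$ and, for a path $y$,
$$
R_{ts}=y_t-y_s-E_{ts}(y_s).
$$

**Definition 3.2.** A *solution* of (1.2) is a controlled path with $y^h_t=F^h(y_t)$ such that, for all $t\le\tau$,
$$
y_t(\tau)=y_0+\sum_{i=0}^d\lim_{|\mathcal P|\to0}\sum_{[u,v]\in\mathcal P}E^i_{vu}(y_u)(\tau), \tag{3.2}
$$
where $\mathcal P$ runs over partitions of $[0,t]$.

**Remark 3.3.** This is the setting of [BK21], in the following sense.

(a) *Trees.* Our trees are the planted trees of [BK21] with the undecorated root removed. A tree that is not planted stands for the product of its planted factors, as in the chain rule of [BK21]. A family indexed by non-planar trees gives one indexed by planar trees, by forgetting the order of the branches. The coefficient of a non-planar tree is the sum of those of its planar representatives.

Formula (2.4) is the defining formula of [BK21], where (2.6) is an additional hypothesis. Coefficients more general than test functions are allowed there. This does not enlarge the set of solutions, since the equation forces $y^h=F^h(y)$.

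(b) *Norms.* For $t<\tau<\tau'$, put $x=(\tau'-\tau)/(\tau-t)$ and $\omega=(\tau-t)/(\tau-s)$. Up to constants, the bounds defining the space $\mathcal V^{(n\rho+\gamma,\gamma)}$ of [BK21] are
$$
|G_{ts}(\tau)|\lesssim(t-s)^{n\rho}w_{ts}(\tau),\qquad
|G_{ts}(\tau')-G_{ts}(\tau)|\lesssim(t-s)^{n\rho}w_{ts}(\tau)\,x^\eta\omega^\zeta .
$$
We take $0\le\eta\le1$ and $0\le\zeta\le\min(\eta,\rho)$, the range specified in [HTW22]. These bounds are then equivalent to (3.1). Indeed, $(\eta,\zeta)=(1,\rho)$ gives (3.1) and continuity up to $\tau=t$. Conversely, (3.1) gives the second bound with the factor $\min\{1,\omega^\rho x,(\omega x)^\rho\}\le x^\eta\omega^\zeta$. In several variables one argues on each variable separately. In particular, the hypotheses of [BK21] imply (2.3).

The supremum printed in [BK21] also admits $\eta=0<\zeta$. Letting $\tau\downarrow t$ shows that $\mathbf z$ is then independent of $\tau$. So is the solution constructed below, and this literal reading is covered as well.

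(c) *Remainders.* The integration theorem of [BK21] and the proof of its main theorem work at level $p$, with remainders in $\mathcal V^{(n\rho+\gamma,\gamma)}$. We do the same. The definition of controlled paths in [BK21] instead prints the level $\lfloor1/\alpha\rfloor$ and the smaller spaces $\mathcal V^{(n\alpha,n\gamma)}$, for which existence is false.

For example, take $\alpha=1/2$ and $\gamma=1/10$, so that both levels equal $2$. Take $d=e=1$, $k=1$, $f_0=0$ and $q^1=0$. Set $\mathbf z^{[\bullet_1]_1}_{ts}=t^{9/10}-s^{9/10}$, and let the other components be the usual iterated integrals. The equation becomes $dy=(f_1'f_1)(y)\,d(t^{9/10})$. If $(f_1'f_1)(y_0)\neq0$, the remainder $y_t-y_0$ has exact size $t^{9/10}$, whereas $\mathcal V^{(2\alpha,2\gamma)}$ requires $O(t)$.

We begin the proof with a lemma which controls the contribution of the past.

**Lemma 3.4.**

*(i) Let $s_0\le s$, $\ell>0$ and $u_j=\max(s-j\ell,s_0)$. Suppose that $G_{s_0}$ is constant and that $\|G_{u_j}-G_{u_{j+1}}\|_{u_ju_{j+1}}\le B$ whenever $u_j>s_0$. Then*
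$$
(r-s)|G_s'(r)|\le(1+1/\gamma)B\qquad\text{for }s<r<s+\ell .
$$

*(ii) Let $n\ge1$. Suppose that $G_{ss}=0$ and $\|G_{ts}-G_{us}\|_{tu}\lesssim(t-u)^\rho(t-s)^{(n-1)\rho}$ for all $s\le u<t$. Then $G$ is of order $n$.*

*Proof.* (i) The $j$-th increment contributes at most
$$
B\,\frac{r-s}{r-u_j}\Big(\frac{u_j-u_{j+1}}{r-u_{j+1}}\Big)^\gamma\le B\,(j+1)^{-1-\gamma}.
$$
Sum over $j\ge0$.

(ii) Taking $u=s$ gives the bound on $|G_{ts}|$ in (3.1). It also gives the bound on $G_{ts}'(r)$ when $r-t\ge t-s$, since then $r-s\le2(r-t)$. When $r-t<t-s$, apply (i) to $v\mapsto G_{vs}$ on $[s,t]$, with $\ell$ comparable to $r-t$. This yields
$$
|G'_{ts}(r)|\lesssim(r-t)^{\rho-1}(t-s)^{(n-1)\rho},
$$
which suffices because $r-s\le2(t-s)$ in this range. ∎

The next lemma contains all the algebra we need. Put
$$
S^{A,N}_{us}(a)=\sum_{h\supseteq A,\ |h|\le|A|+N}P^A_{us}F^h(a).
$$

**Lemma 3.5.** *Let $f\in C^p_b$, $N\ge0$ and $|A|+N\le p$. Let $s<u$, $a\in\mathcal A[s,T]$ and $b\in\mathcal A[u,T]$. Write $\Delta=b-a$ and $\xi_\sigma=\mathbf z^\sigma_{us}\star F^\sigma(a)$ for trees $\sigma$.*

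*Each coordinate of $F^A(b)-S^{A,N}_{us}(a)$ is a finite linear combination of products of total degree at least $N+1$. The combination depends only on $A,N,d,e$. Each factor is a coordinate of one of the following functions, evaluated at one of the variables $r_\nu$:*

1. *$D^jf_i(a)$ with $j\le p-1$, of degree $0$;*
2. *$\xi_\sigma$ with $|\sigma|\le N$, of degree $|\sigma|$;*
3. *$\Delta-\sum_{|\sigma|\le N}\xi_\sigma$, of degree $N+1$;*
4. *a function $Q$, of degree $N+1$, satisfying*
$$
|Q|\lesssim|\Delta|^{N+1},\qquad|Q'|\lesssim|\Delta|^N\big(|\Delta'|+|a'|\big).
$$

*If $f\in C^{p+1}_b$, then $|a'|$ can be replaced by $|\Delta||a'|$ in the last bound.*

*Proof.* The function $F^A(b)$ is multilinear in the tensors $\phi(b(r_\nu))$, one for each node $\nu\in A$. Here $\phi=D^mf_i/m!$, where $m$ is the number of children of $\nu$ and $i$ is its decoration. Since $m\le|A|-1$, we have $\phi\in C_b^{N+1}$. Write
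$$
\phi(a+\Delta)=\sum_{j\le N}\frac1{j!}D^j\phi(a)[\Delta,\dots,\Delta]+Q .
$$
Taylor's theorem bounds $Q$. The partial derivatives of $Q$ in $\Delta$ and in $a$ are the Taylor remainders of $D\phi$ after orders $N-1$ and $N$ respectively. Both are $O(|\Delta|^N)$, and the second is $O(|\Delta|^{N+1})$ if $\phi\in C^{N+2}_b$. This gives the bounds on $Q'$.

Now replace each $\Delta$ in the Taylor polynomials by $\sum_{|\sigma|\le N}\xi_\sigma$ plus the function in 3, and expand. It remains to check that the terms of degree at most $N$ add up to $S^{A,N}_{us}(a)$.

Such a term is specified by a sequence of trees $\sigma_1,\dots,\sigma_j$ at each node $\nu$, with at most $N$ nodes altogether. At $\nu$ it carries the factor $1/(m!\,j!)$. A tree $h\supseteq A$ is specified by the same data and, at each $\nu$, one of the $\binom{m+j}j$ ways to interleave the new branches with the $m$ old ones. By symmetry of $D^{m+j}f_i$, all interleavings give the same $P^A_{us}F^h(a)$, with the factor $1/(m+j)!$ at $\nu$. The two sums therefore agree. ∎

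It follows that one Euler step and two Euler steps nearly coincide. In the next two propositions, the constants depend on $f$ only through its $C^p_b$ norm, and otherwise only on $\alpha,\gamma,d,e,T,M$ and the parameters displayed.

**Proposition 3.6.** *Let $f\in C^p_b$, $s<u<t$ and $\ell=t-s$. Suppose that*
$$
(r-s)|a'(r)|\le K\ell^\rho\ \text{ on }(s,t),\qquad\|b-a-E_{us}(a)\|_{us}\le K\ell^{p\rho}.
$$
*Then*
$$
\sum_i\big\|E^i_{ts}(a)-E^i_{us}(a)-E^i_{tu}(b)\big\|_{tu}\le C_K\,(t-u)^\rho\,\ell^{p\rho}.
$$

*Proof.* By (2.6), the expression inside the $i$-th norm equals
$$
\sum_A\mathbf z^A_{tu}\star\big(S^{A,p-|A|}_{us}(a)-F^A(b)\big),
$$
where $A$ runs over trees with $|A|\le p$ and root decorated by $i$.

Apply Lemma 3.5 with $N=p-|A|$. We claim that a factor of degree $n$ has $|\cdot|_{[u,t]}\lesssim\ell^{n\rho}$.

* The first hypothesis bounds $|D^jf_i(a)|_{[s,t]}$ for $j\le p-1$.
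* By (2.5), $|\xi_\sigma|_{[u,t]}\lesssim\ell^{|\sigma|\rho}$ for all $|\sigma|\le p$.
* As $N+1\le p$, the second hypothesis then bounds the factor of type 3. It also gives $|\Delta|_{[u,t]}\lesssim\ell^\rho$.
* The bound for $Q$ follows from this and from $(r-u)|a'(r)|\le K\ell^\rho$.

By (2.5), the term indexed by $A$ has norm $\lesssim(t-u)^{|A|\rho}\ell^{(p-|A|+1)\rho}\le(t-u)^\rho\ell^{p\rho}$. ∎

Let $\pi=\{0,\varepsilon,\dots,n\varepsilon\}\subset[0,T]$ be a uniform grid. A family $y_t\in\mathcal A[t,T]$, $t\in\pi$, is a *$\kappa$-approximate solution* if $y_0$ is constant and $\|R_{ts}\|_{ts}\le\kappa\varepsilon$ for consecutive points $s<t$ of $\pi$. The case $\kappa=0$ is the Euler scheme.

**Proposition 3.7 (A priori estimate).** *Let $f\in C^p_b$. There are $\delta,C_1,C_2>0$ such that every $\kappa$-approximate solution with $\kappa\le1$, on any uniform grid $\pi$, satisfies*
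$$
\|y_t-y_s\|_{ts}\le C_1\ell^\rho,\qquad\|R_{ts}\|_{ts}\le\kappa\ell+C_2\ell^\theta \tag{3.3}
$$
*for all $s<t$ in $\pi$ with $\ell=t-s\le\delta$.*

*Proof.* By (2.5), there is $C_0$ such that $\|E_{ts}(a)\|_{ts}\le C_0(t-s)^\rho$ whenever $(r-s)|a'(r)|\le1$ on $(s,t)$. With $C_K$ from Proposition 3.6, set
$$
C_1=C_0+2,\qquad K=(1+1/\gamma)\,C_1,\qquad C_2=\frac{C_K}{1-(2/3)^{\theta-1}} .
$$
Choose $\delta\le1$ with $K\delta^\rho\le1$ and $C_2\delta^{\theta-1}\le1$. The second bound in (3.3) then implies $\|R_{ts}\|_{ts}\le2\ell\le2\ell^{p\rho}$.

We use induction on $t$ and, for fixed $t$, on $\ell$. The first bound in (3.3) is known for pairs ending at or before $s$. Lemma 3.4(i) therefore gives
$$
(r-s)|y_s'(r)|\le K\ell^\rho\le1\quad\text{on }(s,t). \tag{3.4}
$$

If $\ell=\varepsilon$, the second bound in (3.3) holds by assumption. Otherwise choose $u\in\pi$ with $u-s\le2\ell/3$ and $t-u\le2\ell/3$, and write
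$$
R_{ts}=R_{tu}+R_{us}-\big[E_{ts}(y_s)-E_{us}(y_s)-E_{tu}(y_u)\big]. \tag{3.5}
$$
Proposition 3.6 applies to the bracket, by (3.4) and the induction hypothesis for $R_{us}$. Hence
$$
\|R_{ts}\|_{ts}\le\kappa\ell+C_2(2/3)^{\theta-1}\ell^\theta+C_K\ell^\theta=\kappa\ell+C_2\ell^\theta .
$$
Finally, (3.4) gives $\|y_t-y_s\|_{ts}\le C_0\ell^\rho+2\ell\le C_1\ell^\rho$. ∎

With one more derivative, the same estimate compares two approximate solutions.

**Corollary 3.8.** *Let $f\in C^{p+1}_b$. There are $\varepsilon_0,C>0$ with the following property. Let $0<\kappa\le1/2$, and let $y,\tilde y$ be $\kappa$-approximate solutions with the same initial value, on a grid $\pi$ of step $\varepsilon\le\varepsilon_0$. Then*
$$
|\tilde y_t-y_t|_{[t,T]}\le C\kappa\qquad\text{for all }t\in\pi .
$$

*Proof.* For $t\in\pi$, put
$$
\lambda_t=4\kappa+\max_{s\in\pi,\ s\le t}|\tilde y_s-y_s|_{[s,T]} .
$$
If $\varepsilon\le\delta$, then (3.3) bounds $\lambda_t$ by a constant $\Lambda$ independent of $\varepsilon$ and $\kappa$.

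Fix $t$ and write $\lambda=\lambda_t$. Let $\chi$ be a smooth compactly supported function on $\mathbb R^e$, equal to $1$ on $\{|v|\le2\}$. On $\mathbb R^{2e}$, define
$$
\hat f_i(x,v)=\Big(f_i(x),\ \chi(v)\,\frac{f_i(x+\lambda v)-f_i(x)}{\lambda}\Big).
$$
The quotient equals $\int_0^1Df_i(x+c\lambda v)\,v\,dc$. So $\hat f$ is bounded in $C^p_b$, uniformly in $\lambda\in(0,\Lambda]$.

On $\{|v|\le2\}$, the field $\hat f_i$ is the conjugate of $(x,\tilde x)\mapsto(f_i(x),f_i(\tilde x))$ by the linear map
$$
L(x,\tilde x)=\big(x,(\tilde x-x)/\lambda\big).
$$
For $s\in\pi\cap[0,t]$, the second component of $Y_s=L(y_s,\tilde y_s)$ takes values in $\{|v|\le1\}$. Induction on $h$ therefore gives
$$
\hat F^h(Y_s)=L\big(F^h(y_s),F^h(\tilde y_s)\big),
$$
where $\hat F^h$ is built from $\hat f$. Thus the remainder of $Y$ for the fields $\hat f$ is $L(R,\tilde R)$. Over one step its norm is at most $\kappa\varepsilon+2\kappa\varepsilon/\lambda\le\varepsilon$. So $Y$ is a $1$-approximate solution for $\hat f$ on $\pi\cap[0,t]$.

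Apply Proposition 3.7 to $Y$. It gives $\varepsilon_0\in(0,\delta]$, independent of $t$, $\varepsilon$ and $\kappa$, such that $\|Y_u-Y_s\|_{us}\le1/2$ for all $s<u\le t$ in $\pi$ with $u-s\le\varepsilon_0$. Reading this on the second component, we obtain
$$
\lambda_t\le\lambda_s+\tfrac12\lambda_t,\quad\text{that is,}\quad\lambda_t\le2\lambda_s,\qquad\text{whenever }0\le t-s\le\varepsilon_0 .
$$
If $\varepsilon\le\varepsilon_0$, at most $1+2T/\varepsilon_0$ such steps lead from $0$ to any $t\in\pi$. Since $\lambda_0=4\kappa$, the claim follows. ∎

We can now prove the main result.

**Theorem 3.9.** *Let $0<\gamma<\alpha<1$ and $p=\lfloor1/(\alpha-\gamma)\rfloor$. Let $\mathbf z$ be a Volterra rough path of order $p$ on $[0,T]$ above $(k,q)$, and let $f_0,\dots,f_d\in C_b^{p+1}(\mathbb R^e;\mathbb R^e)$. For every $y_0\in\mathbb R^e$, equation (1.2) has a unique solution in $\hat{\mathcal D}^{(\alpha,\gamma)}_{\mathbf z}$ on the whole interval $[0,T]$.*

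*Proof.* Let $\pi_n$ be the uniform grid of $[0,T]$ with step $\varepsilon_n=2^{-n}T$. We call the points of $\bigcup_n\pi_n$ dyadic.

*Step 1: the rough integrals.* Consider a path $y$, starting from the constant $y_0$, such that for all $s<t$
$$
\|y_t-y_s\|_{ts}\lesssim(t-s)^\rho,\qquad\|R_{ts}\|_{ts}\lesssim(t-s)^{p\rho}. \tag{3.6}
$$
By Lemma 3.4(i), Proposition 3.6 applies to $a=y_s$ and $b=y_u$, with $K$ independent of $s<u<t$. By Lemma 2.1, the Riemann sums of $E^i_{vu}(y_u)$ over $[s,t]$ converge in $\|\cdot\|_{ts}$, and the limit is within $C(t-s)^\theta$ of $E^i_{ts}(y_s)$. Therefore (3.2) implies
$$
\|R_{ts}\|_{ts}\lesssim(t-s)^\theta. \tag{3.7}
$$
Conversely, summing (3.7) over a partition gives (3.2), because $\theta>1$.

*Step 2: uniqueness.* Every solution satisfies (3.6). The first bound is part of Definition 3.1, and it shows that $|y_s|_{[s,T]}$ is bounded. The second follows from the first remainder bound in Definition 3.1, together with (2.5) for the trees with $p$ nodes.

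By Step 1, two solutions are then $C\varepsilon_n^{\theta-1}$-approximate solutions on $\pi_n$. Letting $n\to\infty$ in Corollary 3.8 shows that they agree at dyadic times. By (3.6) they agree at all times, and so do their coefficients $F^h(y)$.

*Step 3: construction.* Let $y^{(n)}$ be the Euler scheme on $\pi_n$ started from $y_0$. For $m\ge n$ and $n$ large, Proposition 3.7 shows that the restriction of $y^{(m)}$ to $\pi_n$ is a $C_2\varepsilon_n^{\theta-1}$-approximate solution. Corollary 3.8 gives
$$
|y^{(m)}_t-y^{(n)}_t|_{[t,T]}\lesssim\varepsilon_n^{\theta-1},\qquad t\in\pi_n .
$$
So $y^{(n)}_t$ converges in $\mathcal A[t,T]$ to some $y_t$, for every dyadic $t$.

Since $D^jf_i\in C^2_b$ for $j\le p-1$, bound (2.5) shows that $E_{ts}:\mathcal A[s,T]\to\mathcal A[t,T]$ is continuous. Passing to the limit in (3.3), we obtain
$$
\|y_t-y_s\|_{ts}\lesssim(t-s)^\rho,\qquad\|R_{ts}\|_{ts}\lesssim(t-s)^\theta \tag{3.8}
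$$
for dyadic $s<t$ with $t-s\le\delta$.

For general $t$, the first bound lets us define $y_t$ as the limit of $y_{t'}$ in $\mathcal A[t,T]$, along dyadic $t'\uparrow t$. It also shows that $|y_t|_{[t,T]}$ is bounded. For $s'\le s<t'\le t$, formulas (2.5)–(2.7) give
$$
|E_{t's'}(y_{s'})-E_{ts}(y_{s'})|_{[t,T]}\lesssim(t-t')^\rho+(s-s')^\rho .
$$
Letting $s'\uparrow s$ and $t'\uparrow t$ along dyadic times extends (3.8) to all $s<t$ with $t-s<\delta$. For $t-s\ge\delta$ it holds because all the terms are bounded and $w_{ts}\ge(\delta/T)^\gamma$. By Step 1, $y$ satisfies (3.2).

*Step 4: the solution is controlled.* Put $y^h_t=F^h(y_t)$. We first apply Lemma 3.4(ii) twice.

* By (2.6) and (2.7), the family $\xi_\sigma=\mathbf z^\sigma_{ts}\star F^\sigma(y_s)$ is of order $|\sigma|$.
* By (3.5), (3.8) and Proposition 3.6, we have $\|R_{ts}-R_{us}\|_{tu}\lesssim(t-u)^\rho(t-s)^{p\rho}$. So $R$ is of order $p+1$.

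Hence $y_t-y_s-\sum_{|\sigma|\le N}\xi_\sigma$ is of order $N+1$ for $0\le N\le p-1$. The cases $N=0$ and $N=p-1$ are the conditions on $y$ in Definition 3.1.

For the coefficients, apply Lemma 3.5 with $u=t$, $a=y_s$ and $b=y_t$, in its $C^{p+1}_b$ form. The quantity
$$
\langle g\rangle(r)=|g(r)|+(r-t)^{1-\rho}(r-s)^\rho|g'(r)|
$$
is submultiplicative, and $\langle y_s\rangle\le|y_s|_{[s,T]}\lesssim1$. So the factors of degree $0$ satisfy $\langle\cdot\rangle\lesssim1$, and $\langle Q\rangle\lesssim\langle y_t-y_s\rangle^{N+1}$. By the previous paragraph, every factor of degree $n\ge1$ then satisfies $\langle\cdot\rangle\lesssim(t-s)^{n\rho}w_{ts}$.

Since $w_{ts}$ is decreasing and at most $1$, the family $F^A(y_t)-S^{A,N}_{ts}(y_s)$ is of order $N+1$. The cases $N=0$ and $N=p-1-|A|$ are the conditions on $y^A$ in Definition 3.1. Thus $y\in\hat{\mathcal D}^{(\alpha,\gamma)}_{\mathbf z}$, and $y$ is a solution. ∎

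**Remark 3.10.** The solution of (1.1) is the diagonal $y(t)=y_t(t)$. By (3.7) and Corollary 3.8, the Euler scheme with step $\varepsilon$ converges to it at the rate $\varepsilon^{(p+1)\rho-1}$, uniformly over the grid.
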